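\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}\newcommand{\cE}{\mathcal E}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\sh}{\mathsf h}\newcommand{\sd}{\mathsf d}
\newcommand{\BB}{\mathbb B}\newcommand{\HH}{\mathbb H}\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm d\Gamma}\newcommand{\dd}{\,\mathrm d}
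\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Discrete Time Crystals with Superpolynomial Lifetime]{Discrete Time Crystals with Superpolynomial Lifetime for Driven Bosons in the Mean-Field Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ trapped bosons in the mean-field regime under a weak, resonant, time-periodic drive. The Hartree equation of such a gas can have solutions whose period is a multiple of the driving period, and Sacha proposed these as discrete time crystals. It has been an open question whether they survive in the many-body Schr\"odinger dynamics, where the gas can absorb energy. For smooth potentials on a torus of any dimension and most small couplings, we prove that condensates with few excitations follow the subharmonic orbit for times longer than any power of $N$. We verify the hypotheses, and obtain period doubling, for open sets of drives in double-well and four-well traps. The coupling and the frequency do not depend on $N$, and the proof uses no disorder, dispersion or conservation of energy.
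\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=\R/2\pi\Z$, and let $N$ bosons move on $\T^d$, $d\ge1$. The one-particle space is $\fh=L^2(\T^d)$, and the wavefunction $\Psi_N(t)$ lies in its symmetric tensor power $L^2_s(\T^{dN})$. We consider the periodically driven mean-field Hamiltonian
\begin{equation}\label{eq:HN}
H_N(t)=\sum_{j=1}^N\big(h_j+\eps W(\omega t,x_j)\big)+\frac{\eps}{N}\sum_{i<j}V(\omega t,x_i-x_j)\;,\qquad h=-\Delta+U\;.
\end{equation}
The trap $U\in C^\infty(\T^d)$ and the potentials $V,W\in C^\infty(\T\times\T^d)$ are real, and $V$ is even in $x$. The period is $T=2\pi/\omega$. The coupling $\eps>0$ will be small but independent of $N$. The time-dependent terms are bounded and smooth, so the Schr\"odinger equation
\begin{equation}\label{eq:Schr}
i\partial_t\Psi_N(t)=H_N(t)\Psi_N(t)\;,\qquad\Psi_N(0)=\Psi_{N,0}\;,
\end{equation}
has a unitary propagator. For fixed $t$ and large $N$, a Bose--Einstein condensate evolves according to the Hartree equation
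\begin{equation}\label{eq:Hartree}
i\partial_t\varphi_t=\big(h+\eps W(\omega t)+\eps V(\omega t)*|\varphi_t|^2\big)\varphi_t\;.
\end{equation}
This means that the normalized reduced density matrices $\gamma^{(k)}_N(t)$ of $\Psi_N(t)$ converge to $|\varphi_t\rangle\langle\varphi_t|^{\otimes k}$.

A nonlinear equation of period $T$ may have stable solutions whose density has minimal period $2T$. Sacha \cite{Sac} found such solutions for a condensate bouncing on an oscillating mirror, and proposed them as a model for the spontaneous breaking of discrete time-translation symmetry. Systems with a robust subharmonic response whose lifetime diverges with their size are now called discrete time crystals; see \cite{EBN16,KLMS} for disordered spin chains and \cite{Zal} for a review. The analysis of \cite{Sac} uses the mean-field equation and a truncation to two modes. A driven interacting gas, however, has no conserved energy and is expected to heat up, and both approximations exclude this by construction. It has therefore been asked whether the time crystal is an artefact of the approximations; see \cite{KMS} and the introduction of \cite{WHD}. Simulations support its stability over thousands of periods \cite{Kur,WHD}. Stability is also known for a rigidly rotating potential on a ring, where a change of frame removes the time dependence \cite{GWDHS}. We know of no proof for the continuum gas that covers an open set of drives.

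The general derivations of Hartree and Bogoliubov dynamics \cite{RS,LNS,BPPS} have errors that grow exponentially in $t$, and reach only times of order $\log N$. Prethermalization theorems \cite{ADHH,EBN17} give lifetimes that are long in terms of a small parameter, but do not grow with $N$. Longer times have been reached for undriven gases. In $\R^3$, dispersion gives bounds uniform in time \cite{NRS}. On the torus, Benedikter, Boccato and Morellini \cite{BBM} obtained a norm error of order $N^{-1/2}|t|$ for finitely many excitations of the stationary homogeneous condensate.

In this paper we prove that the subharmonic response of \eqref{eq:Schr} persists for $|t|\le N^r$, for every $r$. The main difficulty is that the quasi-energies of the excitations are typically dense modulo $\omega$, so that small divisors occur at every order in $N^{-1/2}$. We control them by showing that, in a rotating frame, the generator of the excitations increases with the coupling, and that excitations of high momentum move fastest.

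We use several known techniques. The small divisor scheme is of the type introduced by Craig and Wayne \cite{CW} and Bourgain \cite{Bou95,Bou98}, with eigenvalue variation as in Berti and Bolle \cite{BB10,BB13}. The elimination of double resonances comes from the theory of Anderson localization \cite{vDK}; see \cite{SW,Wan} for Floquet operators. Expansions to all orders for undriven gases were obtained in \cite{BPS}. As in \cite{BBM,BNPSS}, Duhamel's formula is applied to explicit approximate states whose error is bounded uniformly in time.

\subsection{Resonant Driving}
Fix $q\in\N$ and $\omega_0,\sigma>0$, and set
\[
\omega=\omega_0(1-\sigma\eps)\;,\qquad\tau_0=q/\omega_0\;.
\]
Let $(f_j)_{j\ge0}$ be an orthonormal eigenbasis of $h$, with eigenvalues $e_j$. We call $j$ \emph{resonant} if $\tau_0e_j\in\Z$. Let $E$ be the closed span of the resonant $f_j$, and $P$ the projection onto $E$. For $\phi\in E$ put $\rho_\theta=|e^{-i\theta\tau_0h}\phi|^2$ and define the averaged energy
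\begin{equation}\label{eq:E}
\cE(\phi)=\sigma\ip{\phi}{h\phi}+\int_\T\int_{\T^d}\Big(W(q\theta)+\frac12V(q\theta)*\rho_\theta\Big)\rho_\theta\dd x\,\frac{\mathrm d\theta}{2\pi}\;.
\end{equation}
We assume the following.
\begin{itemize}
\item[(A1)] We have $0<\dim E<\infty$. There are $c,\gamma>0$ such that
\[
\dist\big(\tau_0(e_j+e_k),\Z\big)\ge c(1+|e_j|+|e_k|)^{-\gamma}
\]
unless $j$ and $k$ are both resonant.
\item[(A2)] On the unit sphere of $E$, the functional $\cE$ has a local minimizer $\psi$ which is nondegenerate modulo the phase.
\item[(A3)] For every nonresonant $j$ we have $\sigma(e_j-\ip{\psi}{h\psi})>2\|W\|_\infty+3\|V\|_\infty$.
\end{itemize}

We work with the variables
\[
\theta=\omega t/q\;,\qquad\tau=q/\omega\;,\qquad\lambda=\tau\eps\;,\qquad\text{so that}\quad\tau=\tau_0+\sigma\lambda\;.
\]
A dot denotes $\partial_\theta$. Let $\mathsf R(\theta)=e^{-i\theta\tau_0hP}$, which is $2\pi$-periodic, and $A=h(1-P)$. In the frame rotating with $\mathsf R$, the one-body generator is $\tau A+\lambda w_1$ and the pair interaction is $\lambda w_2/N$, where
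\[
w_1=\sigma hP+\mathsf R^*W(q\theta)\mathsf R\;,\qquad w_2=(\mathsf R\otimes\mathsf R)^*V(q\theta,x-y)(\mathsf R\otimes\mathsf R)\;.
\]
Define $\fm(\phi)$ by $\ip{f}{\fm(\phi)g}=\ip{f}{w_1g}+\ip{f\otimes\phi}{w_2\,g\otimes\phi}$. We shall construct a $2\pi$-periodic solution of
\begin{equation}\label{eq:rot}
i\dot\phi=\big(\tau A+\lambda\fm(\phi)-\lambda\mu\big)\phi\;,\qquad\phi=c_u\psi+u\;,\quad u\perp\psi\;,\quad c_u=\sqrt{1-\|u\|^2}\;,
\end{equation}
with a real function $\mu(\theta)$. Then $\varphi_t=\exp(-i\lambda\int_0^\theta\mu)\,\mathsf R(\theta)\phi(\theta)$ solves \eqref{eq:Hartree}.

\subsection{Excitation Hamiltonian}
For a unit vector $\varphi$, the excitation map $U_{N,\varphi}$ of \cite{LNSS} is the isometry from $L^2_s(\T^{dN})$ into the Fock space over $\varphi^\perp$ given by
\[
U_{N,\varphi}\sum_{n=0}^N\frac{a^*(\varphi)^{N-n}}{\sqrt{(N-n)!}}\,\chi_n=\bigoplus_{n=0}^N\chi_n\;.
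\]
Let $Q=1-|\psi\rangle\langle\psi|$; it commutes with $A$. Let $\mathscr F_+$ be the Fock space over $Q\fh$, with number operator $\cN$. We write $\cS_n$ for the smooth functions on $\T\times\T^{nd}$ which lie in the $n$-particle sector of $\mathscr F_+$ for each $\theta$, and $\cS$ for the algebraic direct sum of the $\cS_n$, $n\ge0$.

To avoid square roots of $\cN$ we use a representation of Dyson's type \cite{Dys}. Define the contraction
\[
J_N=U_{N,\psi}^*\,c_N(\cN):\mathscr F_+\to L_s^2(\T^{dN})\;,\qquad c_N(n)^2=\prod_{l=0}^{n-1}(1-l/N)\;.
\]
With $a_0=a(\psi)$, it maps $a^*(g_1)\cdots a^*(g_n)\Omega$ to $N^{-n/2}a^*(g_1)\cdots a^*(g_n)a_0^n\psi^{\otimes N}$, where $\Omega$ is the vacuum. Consequently, if $\mathfrak a$ is a monomial in the operators of the excited modes and $(a_0^*)^ia_0^j\mathfrak a$ conserves the particle number, then
\begin{equation}\label{eq:rule}
(a_0^*)^ia_0^j\,\mathfrak a\,J_N=J_N\,N^{(i+j)/2}\prod_{l=0}^{i-1}\Big(1-\frac{\cN+l}{N}\Big)\,\mathfrak a\;.
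\end{equation}

Given a smooth periodic solution of \eqref{eq:rot}, the operator
\[
S=1+|u\rangle\langle\psi|-|\psi\rangle\langle u|+(c_u-1)|\psi\rangle\langle\psi|-(1+c_u)^{-1}|u\rangle\langle u|
\]
is unitary and maps $\psi$ to $\phi$. Put $\mathcal J_N(\theta)=(\mathsf RS)^{\otimes N}J_N$. Writing the Hamiltonian in the frame $\mathsf RS$ and applying \eqref{eq:rule}, we obtain the exact identity
\begin{equation}\label{eq:exc}
(-i\partial_\theta+\tau H_N)\mathcal J_N=\mathcal J_N\Big(-i\partial_\theta+\mathsf e_N(\theta)+\HH+\sum_{l=1}^4N^{-l/2}\HH_l\Big)
\end{equation}
on vectors with smooth sectors. Here $\mathsf e_N$ is a real function. The $\HH_l$ are polynomials in creation and annihilation operators that do not depend on $N$ and preserve $\cS$. There is no term of order $N^{1/2}$, since its coefficient $QS^*(-i\partial_\theta+\tau A+\lambda\fm(\phi))\phi$ vanishes by \eqref{eq:rot}. The Bogoliubov Hamiltonian is
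\[
\HH=\dG(\sh)+\frac\lambda2\iint\big(K(x,y)a_x^*a_y^*+\mathrm{h.c.}\big)\dd x\dd y\;,\qquad K=(QS^*\otimes QS^*)\,w_2\,\phi\otimes\phi\;,
\]
where, for $f,g\perp\psi$,
\begin{equation}\label{eq:sh}
\ip{f}{\sh g}=\ip{Sf}{(\tau A+\lambda\fm(\phi)-\lambda\mu)Sg}-i\ip{Sf}{\dot Sg}+\lambda\ip{Sf\otimes\phi}{w_2\,\phi\otimes Sg}\;.
\end{equation}

We identify kernels with integral operators, and a bar denotes complex conjugation of the kernel. For $z\in\cS_2$ let $M=(1+zz^*)^{1/2}$ and $k=M^{-1}z$. The Bogoliubov transformation
\begin{equation}\label{eq:Bz}
\BB_z=(\det M)^{-1/2}\,e^{\frac12\iint k\,a^*a^*}\,\Gamma(M^{-1})\,e^{-\frac12\iint\bar k\,aa}
\end{equation}
is unitary on $\mathscr F_+$ and satisfies $\BB_z^*a\BB_z=Ma+za^*$ \cite{Bere}. Since $k$ is smooth and $\|k\|_{\rm op}<1$, the sectors of $\BB_z\chi$, $\chi\in\cS$, are smooth and decay exponentially together with their derivatives.

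\subsection{Main Results}
We write $\cN_t=\sum_{j=1}^N(1-|\varphi_t\rangle\langle\varphi_t|)_j$ for the number of particles outside the condensate.

\begin{thm}[Stability of the driven condensate]\label{thm:main}
Assume (A1)--(A3). There is a set $\mathcal G\subset(0,\infty)$, with $|(0,\eta)\setminus\mathcal G|\le C\eta^2$ for all $\eta>0$, such that the following holds for each $\eps\in\mathcal G$. Equation \eqref{eq:Hartree} has a smooth normalized solution for which $|\varphi_t\rangle\langle\varphi_t|$ is $qT$-periodic and
\begin{equation}\label{eq:orbit}
\sup_{t\in\R}\,\inf_{\alpha\in\R}\big\|\varphi_t-e^{i\alpha}e^{-i\omega th/\omega_0}\psi\big\|\le C\eps\;.
\end{equation}
Let $\Psi_{N,0}$ be unit vectors such that $\{U_{N,\varphi_0}\Psi_{N,0}\}_N$ is relatively compact in Fock space, for instance $\Psi_{N,0}=\varphi_0^{\otimes N}$. Let $\delta>0$ and $r\in\N$. For large $N$ there are real numbers $E_{N,j}$ and $qT$-periodic vectors $\Phi_{N,j}(t)$, with $\|(\cN_t+1)^{1/2}\Phi_{N,j}(t)\|\le C'$, such that
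\begin{equation}\label{eq:norm}
\Big\|\Psi_N(t)-\sum_{j=1}^{j_0}e^{-iE_{N,j}t}\Phi_{N,j}(t)\Big\|\le\delta+C'N^{-r}|t|\qquad\text{for all }t\in\R\;.
\end{equation}
Here $j_0$ and $C'$ do not depend on $N$ or $t$. In particular, for all $k,r\in\N$,
\begin{equation}\label{eq:trace}
\lim_{N\to\infty}\ \sup_{|t|\le N^r}\tr\Big|\gamma_N^{(k)}(t)-|\varphi_t\rangle\langle\varphi_t|^{\otimes k}\Big|=0\;.
\end{equation}
\end{thm}

The second theorem gives systems in which the time-translation symmetry is broken. Let $\nu\in\{1,2\}$ with $\nu\le d$, and consider the trap with $2^\nu$ wells
\begin{equation}\label{eq:trap}
U(x)=g^2\Big(\sum_{i\le\nu}\cos^2x^{(i)}+\sum_{i>\nu}\big(1-\cos x^{(i)}\big)\Big)-\mathrm{const}\;.
\end{equation}
The constant is chosen so that the lowest eigenvalue of $h$ is $0$, and $e_1>0$ denotes the next one.

\begin{thm}[Period doubling]\label{thm:dtc}
Let $U$ be as in \eqref{eq:trap}, and assume one of the following.
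\begin{itemize}
\item[(a)] $\nu=1$, $W$ is arbitrary, and the Fourier coefficients of the function $v(\theta)=V(\theta,0)-V(\theta,(\pi,0,\dots,0))$ satisfy $\hat v_1\neq0$ and $\hat v_0<|\hat v_1|$.
\item[(b)] $\nu=2$, $V$ is independent of time and supported in $\{|x|<\pi\}$, $V(0)<0$, and $W(\theta,x)=b\sin x^{(1)}\sin x^{(2)}\cos\theta$ with $b\ne0$ sufficiently small.
\end{itemize}
Then, for every small $\varsigma>0$ and almost every sufficiently large $g$, assumptions (A1)--(A3) hold with $q=2$, $\omega_0=2e_1$ and $\sigma=\varsigma/e_1$. There are $\varrho>0$ and $\beta\in\R$ such that, for $\eps\in\mathcal G$, all $r\in\N$ and all initial data as in Theorem~\ref{thm:main},
\begin{equation}\label{eq:dtc}
\limsup_{N\to\infty}\ \sup_{|t|\le N^r}\Big|\tr\big(\sin x^{(1)}\,\gamma_N^{(1)}(t)\big)-\varrho\cos\Big(\frac{\omega t}2-\beta\Big)\Big|\le C\eps\;.
\end{equation}
For fixed $g$, these conclusions persist under small changes of $\sigma$ and under all smooth perturbations of $V$ and $W$ that are small in $L^\infty$.
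\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] Case (b) has the ingredients of \cite{Sac}: a static attractive interaction and a resonant one-body drive. In case (a) the interaction is modulated, and its mean may be repulsive.
\item[(ii)] The proof gives \eqref{eq:norm} with $\delta=0$ and $j_0=1$ for suitable initial data. For these, $\langle\cN_t\rangle$ stays bounded for $|t|\le N^{r-1}$.
\item[(iii)] Let $U,V,W$ be arbitrary, with lowest eigenvalue $e_0=0$, and let $q=1$. By the Borel--Cantelli lemma, (A1) holds with $E=\mathbb Cf_0$ for almost every $\omega_0$. Then (A2) is trivial and (A3) holds for large $\sigma$. Theorem~\ref{thm:main} thus also yields long-lived Floquet condensates, which are studied for two modes in \cite{SH}.
\item[(iv)] We do not treat the hard mirror and the contact interaction of \cite{Sac}. Nor do we prove a lifetime exponential in $N$, which the two-mode model predicts. The set $\mathcal G$ depends on the potentials and on $\sigma$.
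\end{itemize}
\end{rmk}

\paragraph{\textbf{Organization of the paper}} Section~\ref{sec:red} deduces Theorem~\ref{thm:main} from two propositions about the condensate and the Bogoliubov Hamiltonian. Section~\ref{sec:sd} contains the small divisor estimates. The two propositions are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}, and Theorem~\ref{thm:dtc} in Section~\ref{sec:ex}.

\section{Reduction of the Norm Approximation to Floquet Theory}\label{sec:red}

We call a one-body operator \emph{regular} if it is the sum of a multiplication operator and an integral operator, whose multiplier and kernel are smooth in all variables, including $\theta\in\T$. Regular operators form an algebra, which contains $A+\Delta$, $P$ and $Q$. The first proposition provides the condensate and removes the pair creation terms from $\HH$.

\begin{prop}\label{prop:1}
There are $c,C>0$ and, for all small $\eta>0$, a closed set $\cO\subset[\eta,2\eta]$ with $|[\eta,2\eta]\setminus\cO|\le C\eta^2$, such that the following holds for $\lambda\in\cO$.
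\begin{itemize}
\item[(i)] Equation \eqref{eq:rot} has a solution with $u\in\cS_1$ and $\sup_\theta\|u(\theta)\|\le C\eta$.
\item[(ii)] There are $z\in\cS_2$ and a regular self-adjoint $X$ on $Q\fh$ such that $\BB=\BB_z\Gamma(e^{i\lambda X})$ satisfies, up to an additive real function of $\theta$,
\[
\BB^*(-i\partial_\theta+\HH)\BB=\cK:=-i\partial_\theta+\dG(h_\lambda)\;,\qquad h_\lambda=\tau A+\lambda\widehat B_\lambda\;.
\]
\item[(iii)] The operator $\widehat B_\lambda$ is regular and self-adjoint. It is Lipschitz in $\lambda$ in operator norm, uniformly in $\theta$. For $\lambda>\lambda'$ in $\cO$ we have $h_\lambda(\theta)-h_{\lambda'}(\theta)\ge c(\lambda-\lambda')$ on $Q\fh$.
\end{itemize}
\end{prop}

The second proposition says that, on smooth vectors, the eigenvalues of $\cK$ behave like isolated eigenvalues of finite multiplicity.

\begin{prop}\label{prop:2}
For almost every $\lambda\in\cO$ the following holds.
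\begin{itemize}
\item[(i)] The values at $\theta=0$ of the eigenvectors of $\cK$ in $\cS$ span a dense subspace of $\mathscr F_+$.
\item[(ii)] If $\Lambda$ is an eigenvalue of $\cK$ on $\cS$, then its eigenspace $\cV\subset\cS$ is finite-dimensional, and $(\cK-\Lambda)\cS=\cS\cap\cV^\perp$. Orthogonality refers to $L^2(\T;\mathscr F_+)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the union over small dyadic $\eta$ of the parameters $\lambda$ given by the two propositions, and let $\mathcal G$ be its image under $\lambda\mapsto\eps=\lambda/(\tau_0+\sigma\lambda)$. This map is bi-Lipschitz near zero, which gives the measure bound. Proposition~\ref{prop:1}(i) gives \eqref{eq:orbit}.

Fix such a $\lambda$. The operators $\mathbb G_l=\BB^*\HH_l\BB$ preserve $\cS$, because $M-1$ and $z$ have smooth kernels. Put $\mathbb G_l=0$ for $l>4$. We multiply $\mathcal J_N$ by a periodic phase, equal to one at $\theta=0$, which replaces the scalar terms by their mean value $\bar{\mathsf e}_N$. With the symmetric operator $\mathbf K_N=-i\partial_\theta+\tau H_N-\bar{\mathsf e}_N$, equation \eqref{eq:exc} becomes
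\begin{equation}\label{eq:inter}
\mathbf K_N\mathcal J_N\BB=\mathcal J_N\BB\Big(\cK+\sum_lN^{-l/2}\mathbb G_l\Big)\quad\text{on }\cS\;.
\end{equation}

Let $\Lambda$ and $\cV$ be as in Proposition~\ref{prop:2}(ii), and let $I_0:\cV\to\cS$ be the inclusion. We define linear maps $\Lambda_j:\cV\to\cV$ and $I_j:\cV\to\cS$ recursively by
\[
(\cK-\Lambda)I_j=\sum_{l=1}^j\big(I_{j-l}\Lambda_l-\mathbb G_lI_{j-l}\big)\;.
\]
Namely, $\Lambda_j$ is chosen so that the range of the right-hand side is orthogonal to $\cV$, and then $I_j$ exists by Proposition~\ref{prop:2}(ii). Set
\[
\Xi=\mathcal J_N\BB\sum_{j=0}^{2r}N^{-j/2}I_j\;,\qquad\Lambda^{(N)}=\Lambda+\sum_{j=1}^{2r}N^{-j/2}\Lambda_j\;.
\]
Since $\mathcal J_N\BB$ is a contraction for each $\theta$, \eqref{eq:inter} gives $\mathbf K_N\Xi=\Xi\Lambda^{(N)}+O(N^{-r})$, uniformly in $\theta$. Since $\cN_t\mathcal J_N=\mathcal J_N\cN$, the map $(\cN_t+1)^{1/2}\Xi$ is bounded uniformly in $\theta$ and $N$.

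Regard $\Xi$ as a map into $L^2(\T;L^2_s(\T^{dN}))$. As $c_N(\cN)\to1$ strongly, we have $\Xi^*\Xi\to1$. For large $N$, the isometry $\Xi'=\Xi(\Xi^*\Xi)^{-1/2}$ satisfies $\mathbf K_N\Xi'=\Xi'\Lambda'+O(N^{-r})$ with a matrix $\Lambda'$. Thus $\Lambda'$ differs by $O(N^{-r})$ from the Hermitian matrix $\Xi'^*\mathbf K_N\Xi'$. Diagonalizing the latter, we find an orthonormal basis $(\Phi_j)$ of the range of $\Xi$ and real numbers $E_j$ with
\[
\sup_t\big\|(-i\partial_t+H_N(t)-E_j)\Phi_j(t)\big\|\le CN^{-r}\;.
\]
Here $\Phi_j$ is written as a $qT$-periodic function of $t$. By Duhamel's formula and unitarity, the solution of \eqref{eq:Schr} with initial value $\Phi_j(0)$ differs from $e^{-iE_jt}\Phi_j(t)$ by at most $CN^{-r}|t|$.

It remains to expand the initial data. The vectors
\[
\chi_N=U_{N,\psi}(S(0)^*)^{\otimes N}\Psi_{N,0}=\Gamma(S(0)^*)U_{N,\varphi_0}\Psi_{N,0}
\]
form a relatively compact set. By Proposition~\ref{prop:2}(i) there are finitely many vectors $v$, each a finite sum of eigenvectors of $\cK$, such that every $\chi_N$ is within $\delta/2$ of one of the vectors $\BB(0)v(0)$. For an eigenvector $v$ we have
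\[
U_{N,\psi}(S(0)^*)^{\otimes N}(\Xi v)(0)\to\BB(0)v(0)\;.
\]
Hence, for large $N$, the vector $\Psi_{N,0}$ is within $\delta$ of a linear combination of a fixed number of vectors $\Phi_j(0)$, with bounded coefficients. Absorbing the coefficients into the $\Phi_j$ proves \eqref{eq:norm}.

Finally, we use \eqref{eq:norm} with $r+1$ in place of $r$, together with $\cN_t\le N$. This gives
\[
\limsup_{N\to\infty}\sup_{|t|\le N^r}N^{-1}\ip{\Psi_N(t)}{\cN_t\Psi_N(t)}\le\delta^2
\]
for every $\delta>0$. The trace norm in \eqref{eq:trace} is at most $C(k\langle\cN_t\rangle/N)^{1/2}$, so \eqref{eq:trace} follows.
\end{proof}

\section{Small Divisor Estimates and Periodic Solutions}\label{sec:sd}

Fix $n\ge1$ and put $m=1+nd$. We expand functions on $\T\times\T^{nd}$ in Fourier series, with indices $\xi=(\ell,p)\in\Z\times\Z^{nd}$. We write $\Pi_X$ for the projection onto the modes in a set $X$, and $\Pi_L$ when $X=\{|\xi|\le L\}$. A real-linear operator $B$ is a matrix of real $2\times2$ blocks $B_{\xi\xi'}$. Let $\sd(\xi,\xi')$ be the distance in $\Z^m$ modulo the sign change $\xi\mapsto-\xi$ and permutations of the particles. Note that $\sd(\xi,\xi')\ge\big||\xi|-|\xi'|\big|$. For $s\ge0$ and $R\ge1$ set
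\[
\|u\|_{s,R}=\sum_\xi\Big(1+\frac{|\xi|}R\Big)^s|\hat u(\xi)|\;,\qquad|B|_{s,R}=\sup_{\xi'}\sum_\xi\Big(1+\frac{\sd(\xi,\xi')}R\Big)^s|B_{\xi\xi'}|\;.
\]
We omit $R$ when $s=0$. These norms are submultiplicative and nonincreasing in $R$, and
\begin{equation}\label{eq:tame}
\|Bu\|_{s,R}\le|B|_{s,R}\|u\|_{s,R}\;,\qquad\|Bu\|_{s,R}\le2^s\big(|B|_{s,R}\|u\|_0+|B|_0\|u\|_{s,R}\big)\;.
\end{equation}
A regular operator acting on one of the particles has finite norms $|\cdot|_{s,1}$. The $L^2$ operator norm of a symmetric $B$ is at most $|B|_0$.

We need Bourgain's separation lemma \cite{Bou98}, in the form proved in \cite[Section~2.1]{BM}. There are $C,C_0>0$, depending only on $nd$, with the following property. If $\Gamma\ge2$ and $p_0,\dots,p_k\in\Z^{nd}$ are distinct, then
\begin{equation}\label{eq:chain}
|p_{i+1}-p_i|+\big||p_{i+1}|^2-|p_i|^2\big|\le\Gamma\ \text{ for all }i\qquad\Longrightarrow\qquad k\le C\Gamma^{C_0}\;.
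\end{equation}
We put $\kappa=4C_0+4$. The first lemma turns an $L^2$ bound on an inverse into off-diagonal decay.

\begin{lem}\label{lem:inv}
Let $L\ge2$, $X\subset\{|\xi|\le L\}$, $\tau\in[\tau_0,2\tau_0]$ and $\alpha\ge0$. Suppose that $|B|_{s,L^{1/\kappa}}\le b_s$ for all $s$, and that $\cL=\Pi_X(-i\partial_\theta-\tau\Delta+B)\Pi_X$ satisfies $\|\cL^{-1}\|_{L^2\to L^2}\le L^\alpha$. Then, for all $s$,
\[
|\cL^{-1}|_{s,\sqrt L}\le C_sL^{\alpha+m}\;,
\]
where $C_s$ depends only on $s,\alpha,m,\tau_0$ and the numbers $b_{s'}$.
\end{lem}

\begin{proof}
For bounded $L$ this follows from the equivalence of norms in finite dimension, so let $L$ be large. Put $\rho=L^{1/\kappa}$ and $s'=s+\kappa(\alpha+m+1)$. Call $\xi$ singular if $|\ell+\tau|p|^2|\le2b_{s'}+1$. We write $\cL$ in block form, with index $1$ for the singular sites of $X$ and index $2$ for the others.

A Neumann series gives $|\cL_{22}^{-1}|_{s',\rho}\le2$. Hence the Schur complement $Z=\cL_{11}-B_{12}\cL_{22}^{-1}B_{21}$ satisfies $|Z|_{s',\rho}\le C$. Its inverse is a block of $\cL^{-1}$, so $|Z^{-1}|_0\le CL^{\alpha+m}$.

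Join two singular sites if $\sd(\xi,\xi')\le\rho^2$, and call the connected components clusters. For joined sites, after a permutation of the particles in $\xi'$, we have $|\xi-\xi'|\le\rho^2$ or $|\xi+\xi'|\le\rho^2$. In the second case $\tau(|p|^2+|p'|^2)\le\rho^2+C$. So in both cases
\[
|p-p'|+\big||p|^2-|p'|^2\big|\le C\rho^2\;.
\]
Along a path in a cluster we perform these permutations successively, erase the loops, and apply \eqref{eq:chain}. Since $\ell=-\tau|p|^2+O(1)$ at singular sites, each cluster has $\sd$-diameter at most $C\rho^{2C_0+2}=C\sqrt L$.

Write $Z=Z_{\rm d}+Z_{\rm o}$, where $Z_{\rm d}$ contains the entries within clusters. Then
\[
|Z_{\rm o}|_{s,\sqrt L}\le C\rho^{s-s'}=CL^{-\alpha-m-1}\;.
\]
A Neumann series gives $|Z_{\rm d}^{-1}|_0\le CL^{\alpha+m}$. As $Z_{\rm d}^{-1}$ is block diagonal, the same bound holds for $|Z_{\rm d}^{-1}|_{s,\sqrt L}$. By another Neumann series it holds for $|Z^{-1}|_{s,\sqrt L}$. The block inversion formula completes the proof.
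\end{proof}

The $L^2$ bounds will come from two elementary facts. First, let $\cL(\lambda)$ be a Lipschitz family of symmetric matrices on an interval. Its ordered eigenvalues are Lipschitz, and at almost every $\lambda$ the derivative of each equals $\ip{v}{\cL'(\lambda)v}$ for some corresponding unit eigenvector $v$. Second, for a Lipschitz function $f$ on an interval,
\begin{equation}\label{eq:level}
f'\ge1\ \text{ a.e.\ on }\{|f|<\delta\}\qquad\Longrightarrow\qquad|\{|f|<\delta\}|\le2\delta\;.
\end{equation}
To see this, integrate the derivative of $\max(-\delta,\min(f,\delta))$. A family of matrices defined on a closed subset of an interval will be extended affinely across the gaps and constantly beyond the ends. This preserves norm bounds and Lipschitz constants.

In the rest of this section and in Section~\ref{sec:p1}, objects depend on $\lambda$ in a closed set $\cO\subset[\eta,2\eta]$. \emph{The norm of such a family means the supremum of the norm plus $\eta$ times the Lipschitz constant.} The product inequalities remain valid. We write $u=O(\eta^j)$ if $\|u\|_{s,1}\le C_s\eta^j$ for all $s$, and likewise for operators. All constants are independent of $\eta$, $\cO$ and $R$.

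Let $n\in\{1,2\}$, let $A_n$ be the sum of the copies of $A$ acting on the $n$ particles, and put $D=-i\partial_\theta+\tau_0A_n$. By (A1), the kernel of $D$ consists of the $\theta$-independent elements of $E^{\otimes n}$. If $P_0$ is the projection onto it, then $D^{-1}(1-P_0)$ is continuous on $C^\infty$, again by (A1). We want to solve
\begin{equation}\label{eq:F}
F(u):=Du+\lambda\sigma A_nu+\lambda\cP(u)=0\;.
\end{equation}
The map $\cP$ may depend on $\lambda$. We call it \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(P1)] On a ball $\|u\|_0\le r_0$ it is differentiable, with $\cP'(u)$ symmetric for the real $L^2$ scalar product. For $u$ and $u+v$ in this ball and all $s,R$,
\begin{align*}
\|\cP(u)\|_{s,R}+|\cP'(u)|_{s,R}&\le C_s(1+\|u\|_{s,R})\;,\\
|\cP'(u+v)-\cP'(u)|_{s,R}&\le C_s(\|v\|_{s,R}+\|u\|_{s,R}\|v\|_0)\;.
\end{align*}
\item[(P2)] We have $\cP(0)=\mathsf p+O(\eta)$ and $\cP'(0)=\mathsf H+O(\eta)$, where $\mathsf p$ and the symmetric operator $\mathsf H$ do not depend on $\lambda$ or $\eta$. Moreover $P_0\mathsf p=0$, and $P_0\mathsf HP_0$ is invertible on $\ker D$.
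\end{itemize}

\begin{lem}\label{lem:NM}
Let $\cP$ be admissible and $\eta$ small. There is a closed set $\cO'\subset\cO$ with $|\cO\setminus\cO'|\le C\eta^2$ on which \eqref{eq:F} has a smooth solution $u=O(\eta)$.
\end{lem}

\begin{proof}
\emph{Step 1: approximate solutions.} We construct $u^{(j)}=O(\eta)$ with $F(u^{(j)})=O(\eta^j)$ and $P_0F(u^{(j)})=O(\eta^{j+1})$. By (P2) we can take $u^{(1)}=0$. Given $u^{(j)}$, let $v=-D^{-1}(1-P_0)F(u^{(j)})=O(\eta^j)$. Then $F(u^{(j)}+v)=O(\eta^{j+1})$. Let
\[
v'=-\lambda^{-1}(P_0\mathsf HP_0)^{-1}P_0F(u^{(j)}+v)=O(\eta^j)\;,\qquad u^{(j+1)}=u^{(j)}+v+v'\;.
\]
Since $Dv'=A_nv'=0$, we have $F(u^{(j+1)})=F(u^{(j)}+v)+\lambda\mathsf Hv'+O(\eta^{j+2})$, as required.

\emph{Step 2: the iteration.} Put
\[
L_0=\eta^{-1},\quad L_{i+1}=L_i^\kappa,\quad R_i=\sqrt{L_i},\quad a=4m+6,\quad s_0=4\kappa(a+1)\;.
\]
Fix an integer $j\ge s_0/2$ and let $u_0=\Pi_{L_0}u^{(j)}$. The truncation error is smaller than any power of $\eta$, so $F(u_0)=O(\eta^j)$. On decreasing closed sets of parameters we construct $u_{i+1}=u_i+v_i$ with
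\begin{equation}\label{eq:ind}
v_i=\Pi_{L_{i+1}}v_i\;,\qquad\Pi_{L_{i+1}}F(u_{i+1})=0\;,\qquad\|v_i\|_{s_0,R_{i+1}}\le L_{i+1}^{-a-1}\;.
\end{equation}

Suppose that $u_i$ has been constructed. Then $\|u_i\|_{s_0,R_i}\le C\eta$, and $\|u_i\|_{s,L_i}\le2^s\|u_i\|_0$ for every $s$. For $i\ge1$ we have $F(u_i)=(1-\Pi_{L_i})(\tau(A_n+\Delta)u_i+\lambda\cP(u_i))$. For $|\xi|>L_i$ we have $1+|\xi|/R_{i+1}\le2L_i^{-1/2}(1+|\xi|/R_i)$. Therefore
\begin{equation}\label{eq:res}
\|F(u_i)\|_{s,R_{i+1}}\le C_sL_i^{-s/2}\big(1+\|u_i\|_{s,R_i}\big)\;.
\end{equation}
For $i=0$ this holds with $s=s_0$, by the choice of $j$.

Let $\cL_i=\Pi_{L_{i+1}}F'(u_i)\Pi_{L_{i+1}}$. We discard the parameters at which $\cL_i$ has an eigenvalue of modulus less than $L_{i+1}^{-m-2}$. On the remaining closed set, Lemma~\ref{lem:inv} applies at each $\lambda$ with $\alpha=m+2$. The resolvent identity bounds the Lipschitz constant, and we obtain
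\[
|\cL_i^{-1}|_{s,R_{i+1}}\le C_sL_{i+1}^{a}\qquad\text{for all }s\;.
\]
Consider the map $v\mapsto v-\cL_i^{-1}\Pi_{L_{i+1}}F(u_i+v)$ on the ball specified in \eqref{eq:ind}. By (P1) its Lipschitz constant is at most $CL_{i+1}^{-1}$. By \eqref{eq:res} its value at zero has norm at most $CL_{i+1}^{-a-2}$. For small $\eta$ it is a contraction of the ball, and we let $v_i$ be its fixed point.

\emph{Step 3: smoothness.} We first show that $u_1=O(\eta)$. Let $j'>j$. For small $\eta$, the function $\Pi_{L_1}u^{(j')}-u_0$ lies in the first ball, and is a fixed point up to an error $CL_1^a\eta^{j'}$. Hence
\[
\|u_1-\Pi_{L_1}u^{(j')}\|_{s,1}\le CL_1^{a+s}\eta^{j'}\;,
\]
which is at most $C\eta$ if $j'$ is large in terms of $s$. For $\eta$ bounded away from zero, the bound follows from the support of $\hat u_1$.

For $i\ge1$ and $s\ge s_0$, the fixed point equation, (P1), \eqref{eq:tame} and \eqref{eq:res} give
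\[
\|v_i\|_{s,R_{i+1}}\le C_sL_{i+1}^{a-s/(2\kappa)}\big(1+\|u_i\|_{s,R_i}\big)+C_sL_{i+1}^{-1}\|v_i\|_{s,R_{i+1}}\;.
\]
If $L_{i+1}\ge2C_s$, we absorb the last term. Otherwise it can be omitted by \eqref{eq:ind}, after enlarging $C_s$. It follows that $\|u_i\|_{s,R_i}$ is bounded uniformly in $i$, and then that $\|v_i\|_0\le C_sL_{i+1}^{a-s/(2\kappa)}$ for all $s\ge s_0$. By the support of $\hat v_i$, every norm $\|v_i\|_{s,1}$ decays faster than any power of $L_{i+1}$. Thus $u_i$ converges in all norms to a solution $u=O(\eta)$.

\emph{Step 4: the discarded set.} Write $\Pi=\Pi_{L_{i+1}}$. We have
\[
\cL_i=\Pi(D+\lambda\sigma A_n)\Pi+\lambda G(\lambda)\;,
\]
where, in $L^2$ operator norm, $\|G-\Pi\mathsf H\Pi\|\le C\eta$ and $G$ has Lipschitz constant at most $C$. Extend $G$ to $[\eta,2\eta]$. The derivative of an eigenvalue is then at least $\sigma\ip{v}{A_nv}-C$ for a unit eigenvector $v$. We claim that, for small $\eta$, this quantity is at least $1$ whenever the eigenvalue has modulus less than $\eta^2$.

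If not, there are such eigenvectors $v$ along a sequence $\eta\to0$, with $\ip{v}{A_nv}$ bounded. They are bounded in $L^2_\theta H^1_x$. By the eigenvalue equation, $\dot v$ is bounded in $L^2_\theta H^{-1}_x$. A subsequence therefore converges in $L^2$ to a unit vector $v_\infty$, and $Dv_\infty=0$. Let $f\in\ker D$. Since $f$ is smooth and $A_nf=0$, we have $\|(D+\lambda\sigma A_n)\Pi f\|\le C\eta^2$. Pairing the eigenvalue equation with $\lambda^{-1}\Pi f$ gives $\Re\ip{f}{\mathsf Hv_\infty}=0$ in the limit. This contradicts (P2) and proves the claim.

There are at most $CL_{i+1}^m$ eigenvalues. By \eqref{eq:level}, the set discarded at step $i$ has measure at most $CL_{i+1}^{-2}$. The sum over $i$ is at most $C\eta^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:1}}\label{sec:p1}

We apply Lemma~\ref{lem:NM} twice, and we first explain how the bounds in (P1) are checked. Both maps $\cP$ are series of multilinear expressions. These are formed from the unknown, its complex conjugate and smooth coefficients, by products and spatial integrations. An expression with $k$ factors $g_1,\dots,g_k$ has norm at most
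\[
C^kk^s\sum_i\|g_i\|_{s,R}\prod_{l\ne i}\|g_l\|_0\;.
\]
Its derivative is a sum of compositions of multiplication operators, integral operators in the spatial variables, complex conjugations and exchanges of the particles. For the first two types, $|\cdot|_{s,R}$ is bounded by $C_s$ times the norm $\|\cdot\|_{s,R}$ of the multiplier or kernel, which is again an expression of the same kind. The last two types have norm one. The series below are binomial or Neumann series. They therefore satisfy the bounds in (P1) on a small ball whose radius does not depend on $s$.

For regular operators, $O(\eta)$ will refer to the multiplier and the kernel. We put $E'=E\cap\psi^\perp$.

\begin{proof}[Proof of Proposition~\ref{prop:1}]
\emph{Step 1: the condensate.} Take $n=1$. For small $u$ let $\phi=c_{Qu}\psi+Qu$ and
\[
\cP(u)=Q\fm(\phi)\phi-\mu Qu+(1-Q)u\;,\qquad\mu=c_{Qu}^{-1}\Re\ip{\psi}{\fm(\phi)\phi}\;.
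\]
This is a polynomial in $u$, $\bar u$ and $c_{Qu}^{\pm1}$. It is half the real $L^2$ gradient of
\[
\int_\T\Big(\ip{\phi}{w_1\phi}+\tfrac12\ip{\phi\otimes\phi}{w_2\,\phi\otimes\phi}+\|(1-Q)u\|^2\Big)\dd\theta\;,
\]
so (P1) holds. On $\ker D=E$, this functional equals $2\pi(\cE(\phi)+|\ip{\psi}{u}|^2)$. Hence (P2) follows from (A2), and Lemma~\ref{lem:NM} gives a solution $u=O(\eta)$. Since $Qu$ is also a solution, we may assume $u\perp\psi$.

Let $y=(-i\partial_\theta+\tau A+\lambda\fm(\phi)-\lambda\mu)\phi$. Equation \eqref{eq:F} says that $Qy=0$. The definition of $\mu$ gives $\Re\ip{\psi}{y}=0$. Finally, $\|\phi\|=1$ gives $c_u\Im\ip{\psi}{y}=\Im\ip{\phi}{y}=0$. So $y=0$, which proves (i).

\emph{Step 2: the leading order of $\HH$.} For $g\perp\psi$ we have $Sg=g-\ip{u}{g}(\psi+u/(1+c_u))$. Since $A\psi=0$, the operators $Q(S^*AS-A)Q$ and $QS^*\dot SQ$ are $O(\eta^2)$. Thus \eqref{eq:sh} gives
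\[
\sh=\tau A+\lambda B\;,\qquad B=B_0+O(\eta)\;,\qquad K=K_0+O(\eta)\;,
\]
with $B$ regular. Here $K_0=(Q\otimes Q)w_2\,\psi\otimes\psi$ and
\[
\ip{f}{B_0g}=\ip{f}{\fm(\psi)g}-\ip{\psi}{\fm(\psi)\psi}\ip fg+\ip{f\otimes\psi}{w_2\,\psi\otimes g}\;.
\]
On $E^\perp$, the form of $B_0$ is at least $-\sigma\ip{\psi}{h\psi}-2\|W\|_\infty-3\|V\|_\infty$. By (A3),
\begin{equation}\label{eq:high}
\sigma A+(1-P)B_0(1-P)\ge c>0\quad\text{on }E^\perp\;.
\end{equation}
Let $B'$ and $K'$ be the $\theta$-averages of the compressions of $B_0$ and $K_0$ to $E'$. The quadratic form
\begin{equation}\label{eq:form}
w\mapsto\ip{w}{B'w}+\Re\ip{w\otimes w}{K'}\;,\qquad w\in E'\;,
\end{equation}
is the second-order Taylor term of $\cE(c_w\psi+w)$. It is positive definite by (A2).

\emph{Step 3: an equation for $z$.} For a kernel $z$ let $M=(1+zz^*)^{1/2}$, and let $Y=Y^*$ solve
\begin{equation}\label{eq:Y}
MY+YM=zK^*+Kz^*\;.
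\end{equation}
Differentiating $M^2=1+zz^*$ shows that $\Re\tr(zK^*\mathrm dM)=\Re\tr(z^*Y\mathrm dz)$. So the real gradient of $\Re\tr(K^*Mz)$ is $MK+Yz$. This function is invariant under transposition of $z$. Hence, for symmetric $z$, its gradient is symmetric:
\[
MK+Yz=K\bar M+z\bar Y\;.
\]
Suppose now that $z\in\cS_2$ solves
\begin{equation}\label{eq:z}
i\dot z=\sh z+z\bar\sh+\lambda(MK+Yz)\;,
\end{equation}
and put $\tilde h=\sh+\lambda Y$. We claim that
\begin{equation}\label{eq:Mz}
i\dot z-z\,\overline{\tilde h}=\sh z+\lambda K\bar M\;,\qquad i\dot M+M\tilde h=\sh M+\lambda Kz^*\;.
\end{equation}
The first identity is \eqref{eq:z}. Together with $z\bar M=Mz$, it gives
\[
i\partial_\theta(M^2)=[\sh,M^2]+\lambda(Kz^*M-MzK^*)\;.
\]
Let $Z$ be the left side minus the right side of the second identity; it has a smooth kernel. By \eqref{eq:Y},
\[
MZ+ZM=i\partial_\theta(M^2)+[M^2,\sh]+\lambda\big(M(MY+YM)-MKz^*-Kz^*M\big)=0\;.
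\]
Since $M\ge1$, we get $Z=0$.

The identities \eqref{eq:Mz} say that the symplectic map $v\mapsto w=Mv+z\bar v$ transforms $i\dot v=\tilde hv$ into $i\dot w=\sh w+\lambda K\bar w$, which is the Heisenberg equation of $\HH$. A quadratic Hamiltonian is determined up to a scalar by its Heisenberg equation. Therefore, up to a real function of $\theta$,
\begin{equation}\label{eq:diag}
\BB_z^*(-i\partial_\theta+\HH)\BB_z=-i\partial_\theta+\dG(\tilde h)\;.
\end{equation}

\emph{Step 4: the averaged equation.} On the symmetric kernels in $E'\otimes E'$, consider the function
\[
z\mapsto\tr(B'zz^*)+\Re\tr(K'^*Mz)\;.
\]
It is the expectation of the normal-ordered quantization of \eqref{eq:form} in the state $\BB_z\Omega$. The kernels $z$ are global coordinates on the manifold of centred pure Gaussian states over $E'$, on which symplectic maps act by diffeomorphisms. By Williamson's theorem, a symplectic map brings the positive definite form \eqref{eq:form} to the form $\ip{v}{\mathsf Dv}$ with a matrix $\mathsf D>0$. In the new coordinates, our function is $\tr(\mathsf Dzz^*)$ plus a constant. So it has a nondegenerate minimizer $z_0$.

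Let $Y'$ solve \eqref{eq:Y} for $(z_0,K')$. The time-independent version of Step 3 shows that a symplectic map transforms $\ip{v}{(B'+Y')v}$ into \eqref{eq:form}. Hence
\begin{equation}\label{eq:low}
B'+Y'>0\quad\text{on }E'\;.
\end{equation}

\emph{Step 5: solution of \eqref{eq:z}.} Take $n=2$, and let $\mathsf P$ project onto the symmetric kernels in $Q\fh\otimes Q\fh$. It commutes with $A_2$ and $P_0$. With $z=z_0+\mathsf Py$, set
\[
\cP(y)=Bz+z\bar B+MK+Yz+(1-\mathsf P)y\;.
\]
This is the real gradient of
\[
\int_\T\Big(\tr(Bzz^*)+\Re\tr(K^*Mz)+\tfrac12\|(1-\mathsf P)y\|^2\Big)\dd\theta\;.
\]
Fix a contour in the right half-plane around the spectrum of $1+z_0z_0^*$, and put $G_\zeta=(\zeta-1-zz^*)^{-1}$. For small $y$,
\[
M=\oint\sqrt\zeta\,G_\zeta\frac{\mathrm d\zeta}{2\pi i}\;,\qquad Y=\oint\!\!\oint\frac{G_\zeta(zK^*+Kz^*)G_{\zeta'}}{\sqrt\zeta+\sqrt{\zeta'}}\,\frac{\mathrm d\zeta\dd\zeta'}{(2\pi i)^2}\;.
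\]
At $y=0$, the resolvent $G_\zeta$ is a scalar plus an operator with smooth kernel. Expanding it in a Neumann series gives (P1). Property (P2) follows from Steps 2 and 4, since $\cP$ is affine in $(B,K)$. As $A_2z_0=0$, Lemma~\ref{lem:NM} gives a solution $z=z_0+O(\eta)$ of \eqref{eq:z} in $\cS_2$. The two applications of the lemma discard a set of measure at most $C\eta^2$.

\emph{Step 6: monotonicity.} We have $\tilde h=\tau A+\lambda(B_0+Y_0+O(\eta))$, where $Y_0$ solves \eqref{eq:Y} for $(z_0,K_0)$. Because $z_0\in E'\otimes E'$, the compression of $Y_0$ to $E^\perp$ vanishes, and its compression to $E'$ has average $Y'$. On $Q\fh=E'\oplus E^\perp$ let
\[
B_*=(B'+Y')\oplus(1-P)B_0(1-P)\;.
\]
There is a self-adjoint $X$ with smooth periodic kernel such that
\[
\dot X+i\tau_0[A,X]=B_*-B_0-Y_0\;.
\]
Indeed, the $E^\perp$ block of the right-hand side vanishes. Its $E'$ block has mean zero and can be integrated in $\theta$. The off-diagonal blocks are obtained by inverting $D$ on smooth functions with values in $E^\perp$, which is possible by (A1). It follows that
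\[
e^{-i\lambda X}(-i\partial_\theta+\tilde h)e^{i\lambda X}=-i\partial_\theta+\tau A+\lambda\widehat B_\lambda\;,\qquad\widehat B_\lambda=B_*+O(\eta)\;,
\]
with $\widehat B_\lambda$ regular. Together with \eqref{eq:diag}, this proves (ii).

By our convention on norms, $\widehat B_\lambda$ has Lipschitz constant at most $C$. So $(h_\lambda-h_{\lambda'})/(\lambda-\lambda')$ differs from $\sigma A+B_*$ by at most $C\eta$ in operator norm. Now (iii) follows from \eqref{eq:high} and \eqref{eq:low}.
\end{proof}

\section{Proof of Proposition \ref{prop:2}}\label{sec:p2}

In this section $\eta$ is fixed, and norms are taken at a single value of $\lambda$. We extend $h_\lambda$ by zero on $\mathbb C\psi$, and let
\[
\cK_n=-i\partial_\theta+\sum_{j=1}^n(h_\lambda)_j\quad\text{on }L^2(\T^{1+nd})\;.
\]
This operator is self-adjoint. It commutes with the projection onto the symmetric functions orthogonal to $\psi$ in each variable, and that projection maps $C^\infty$ onto $\cS_n$. We write $\cK_n=-i\partial_\theta-\tau\Delta+B_n$, so that $|B_n|_{s,1}<\infty$ for all $s$. We put $m=1+nd$ and $m'=1+n'd$.

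\begin{proof}[Proof of Proposition~\ref{prop:2}]
\emph{Step 1: generalized eigenvalues.} Suppose that $\Lambda\in\R$ and that $(\cK_{n'}-\Lambda)u=0$ for a distribution $u\neq0$. We claim that, for every $\alpha>0$ and all large $L$,
\begin{equation}\label{eq:near}
\dist\big(\Lambda,\spec\Pi_L\cK_{n'}\Pi_L\big)\le L^{-\alpha}\;.
\end{equation}
This is clear for $n'=0$. If it fails for arbitrarily large $L$, then Lemma~\ref{lem:inv} applies to $\cL=\Pi_L(\cK_{n'}-\Lambda)\Pi_L$ for those $L$, and
\[
\Pi_Lu=-\cL^{-1}\Pi_LB_{n'}(1-\Pi_L)u\;.
\]
For $|\xi|\le L/2$ and $|\xi'|>L$, the $(\xi,\xi')$ entry of $\cL^{-1}\Pi_LB_{n'}$ is at most $C_sL^{\alpha+m'}|\xi'|^{-s/2}$. Since $\hat u$ grows at most polynomially, letting $L\to\infty$ gives $\hat u(\xi)=0$ for every $\xi$. This is a contradiction.

\emph{Step 2: absence of double resonances.} Fix $n\ge1$ and $n'\ge0$, and let $\alpha=4m+m'+2$. For $L\in\N$ put $X_L=\{\xi\in\Z^m:L^3\le|\xi|\le L^4\}$. We claim that, for almost every $\lambda\in\cO$ and all large $L$,
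\begin{equation}\label{eq:double}
\dist\big(\spec\Pi_{X_L}\cK_n\Pi_{X_L},\ \spec\Pi_L\cK_{n'}\Pi_L\big)\ge2L^{-\alpha}\;.
\end{equation}
Extend $\widehat B_\lambda$ to $[\eta,2\eta]$ as in Section~\ref{sec:sd}. The eigenvalues of the second matrix, and their derivatives, are at most $CL^2$ in modulus.

Let $v$ be a unit eigenvector of the first matrix with eigenvalue $O(L^2)$. Then $\|(\ell+\tau|p|^2)\hat v\|_{\ell^2}\le CL^2$. At the sites of $X_L$ with $\tau|p|^2\le L^3/4$ we have $|\ell+\tau|p|^2|\ge L^3/4$, so the part of $v$ on those sites has norm $O(1/L)$. Hence $\ip{v}{-\Delta v}\ge cL^3$, and the derivative of the eigenvalue is at least $c'L^3$.

Thus \eqref{eq:level} applies to the difference of any two ordered eigenvalues, one from each matrix. There are at most $CL^{4m+m'}$ such pairs, so \eqref{eq:double} fails on a set of measure at most $CL^{-2}$. The Borel--Cantelli lemma proves the claim. From now on $\lambda$ satisfies it for all $n$ and $n'$.

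\emph{Step 3: a parametrix.} Let $\Lambda$ be as in Step 1, for some $n'$, and let $n\ge1$. By \eqref{eq:near} and \eqref{eq:double}, there is $L_1$ such that $G_L=(\Pi_{X_L}(\cK_n-\Lambda)\Pi_{X_L})^{-1}$ has norm at most $L^\alpha$ for $L\ge L_1$. Lemma~\ref{lem:inv}, applied at scale $L^4$, gives
\[
|G_L|_{s,L^2}\le C_sL^{\alpha+4m}\;.
\]
Let $\Sigma_L=\{(L-1)^4/2<|\xi|\le L^4/2\}$. For $L_1$ large, these shells lie in $X_L$, and they partition the complement of a finite set. The operator $G=\sum_{L\ge L_1}G_L\Pi_{\Sigma_L}$ preserves $C^\infty$, and
\[
(\cK_n-\Lambda)G_L\Pi_{\Sigma_L}=\Pi_{\Sigma_L}+(1-\Pi_{X_L})B_nG_L\Pi_{\Sigma_L}\;.
\]
For $\xi\notin X_L$ and $\xi'\in\Sigma_L$ we have $\sd(\xi,\xi')\ge c(|\xi|+L^4)$. So the entries of the last term are at most $C_s(|\xi|+|\xi'|)^{\alpha+4m-s/2}$. Summing over $L$, we find
\[
(\cK_n-\Lambda)G=1-Z\quad\text{on }C^\infty\;,
\]
where $Z$ has a smooth kernel.

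The space $\mathcal Z=\ker(1-Z^*)$ is finite-dimensional and consists of smooth functions. By duality it contains every distributional solution of $(\cK_n-\Lambda)u=0$. By the Fredholm alternative, the range $(\cK_n-\Lambda)C^\infty$ contains $C^\infty\cap\mathcal Z^\perp$. Hence this range equals $C^\infty\cap\mathcal W^\perp$ for a subspace $\mathcal W\subset\mathcal Z$. Since $\cK_n$ is symmetric, $\mathcal W=\ker(\cK_n-\Lambda)$.

Projecting onto $\cS_n$, we conclude that the kernel $\cV_n$ of $\cK_n-\Lambda$ in $\cS_n$ is finite-dimensional and that
\begin{equation}\label{eq:Fred}
(\cK_n-\Lambda)\cS_n=\cS_n\cap\cV_n^\perp\;.
\end{equation}
For $n=0$, both statements are obvious.

\emph{Step 4: proof of (i).} The embedding $H^{1+d}(\T^{1+d})\subset L^2$ is Hilbert--Schmidt, and $C^\infty$ is a core for $\cK_1$ on which it acts continuously. By the theorem on generalized eigenfunction expansions \cite[Chapter~V]{Bz}, the equation $(\cK_1-\Lambda)u=0$ therefore has a nonzero solution in $H^{-1-d}$ for spectrally almost every $\Lambda$. By Step 3 with $n=n'=1$, these solutions are smooth. So $\cK_1$ has pure point spectrum, and its eigenvectors in $\cS_1$ are complete in $L^2(\T;Q\fh)$.

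Let $f_0\in Q\fh$ be orthogonal to $v(0)$ for all these eigenvectors $v$, and let $f$ solve $i\dot f=h_\lambda f$ with $f(0)=f_0$. Then $|\ip{v(\theta)}{f(\theta)}|$ is constant, hence zero. By completeness $f=0$ on $[0,2\pi]$. Thus the vectors $v(0)$ span a dense subspace of $Q\fh$. The vacuum and the symmetric tensor products of the $v$, taken pointwise in $\theta$, are eigenvectors of $\cK$ in $\cS$. This proves (i).

\emph{Step 5: proof of (ii).} In view of \eqref{eq:Fred}, it suffices to show that $\cV_n=0$ for large $n$. Let $\Sigma^{(n)}$ be the set of triples $(\lambda,\Lambda,v)$ with $\lambda\in\cO$, $v\in\cS_n$ a unit vector, and $\cK_n(\lambda)v=\Lambda v$. Two such triples satisfy
\[
(\Lambda-\Lambda')\ip{v'}{v}=\ip{v'}{(\cK_n(\lambda)-\cK_n(\lambda'))v}\;.
\]
By Proposition~\ref{prop:1}(iii), the difference quotients of $\cK_n$ lie between $cn$ and $C_n(1-\Delta)$ on $\cS_n$. Suppose that $v$ and $v'$ lie in a sufficiently small ball around a unit vector $v_*\in\cS_n$, in the norm $\|(1-\Delta)^{1/2}\cdot\|$. Taking real parts, we obtain, for $\lambda\ge\lambda'$,
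\[
\tfrac12cn(\lambda-\lambda')\le\Lambda-\Lambda'\le C(v_*)(\lambda-\lambda')\;.
\]
By separability, countably many such balls suffice. So the projection of $\Sigma^{(n)}$ to the $(\lambda,\Lambda)$-plane is a countable union of graphs. On each graph, the difference quotients are at least $cn/2$ and are bounded above.

A graph from $\Sigma^{(n')}$ with upper bound $C'$ meets a graph from $\Sigma^{(n)}$ with $cn/2>C'$ in at most one point. We discard the countably many $\lambda$ at which such an intersection occurs. For the remaining $\lambda$, an eigenvalue in one sector is not an eigenvalue in any sufficiently high sector.
\end{proof}

\section{Proof of Theorem \ref{thm:dtc}}\label{sec:ex}

We use the following facts from semiclassical analysis \cite{HS,Sim}, valid as $g\to\infty$. The two lowest eigenvalues of $-\partial_x^2+g^2\cos^2x$ on $\T$ differ by $e_1(g)>0$, with $e_1(g)\to0$. The rest of its spectrum lies at least $cg$ higher. The corresponding real eigenfunctions $\mathsf f_0$ and $\mathsf f_1$ are even and odd, respectively. With a suitable sign, and in the sense of weak convergence,
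\[
\mathsf f_0^2,\ \mathsf f_1^2\to\tfrac12(\delta_{\pi/2}+\delta_{-\pi/2})\;,\qquad\mathsf f_0\mathsf f_1\to\tfrac12(\delta_{\pi/2}-\delta_{-\pi/2})\;.
\]
The operator $-\partial_x^2+g^2(1-\cos x)$ has a spectral gap of at least $cg$, and its ground state density tends to $\delta_0$.

Let $E_g$ be the span of the products with a factor $\mathsf f_0$ or $\mathsf f_1$ in each of the first $\nu$ coordinates and the ground state in the others. On $E_g$, the eigenvalues of $h$ are $0,\dots,\nu e_1$. On $E_g^\perp$ they are at least $cg$.

\begin{proof}[Proof of Theorem~\ref{thm:dtc}]
\emph{Assumptions (A1) and (A3).} We have $\tau_0=1/e_1$. For large $g$, the eigenvalues of $h$ can be labelled as real analytic functions of $g$ \cite[Chapter~VII]{Kato}, with derivatives bounded by $Cg$. Consider $r_{jk}=(e_j+e_k)/e_1$ for pairs with at least one eigenfunction in $E_g^\perp$. It tends to infinity with $g$, so it is not constant, and it is an integer only for countably many $g$.

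Let $I$ be a compact interval on which $e_1'\ne0$. Such intervals cover all large $g$ outside a discrete set. On $I$ we have $r_{jk}'=-(e_1'/e_1)r_{jk}+O(1)$, so $|r_{jk}'|\ge1$ for all but finitely many pairs. For those pairs, with $y_{jk}=1+\max_I(e_j+e_k)$,
\[
\big|\{g\in I:\dist(r_{jk},\Z)<y_{jk}^{-d-3}\}\big|\le Cy_{jk}^{-d-2}\;.
\]
At most $Cy^d$ pairs have $y_{jk}\le y$, so these measures are summable. By the Borel--Cantelli lemma, (A1) holds with $E=E_g$ for almost every large $g$. Assumption (A3) holds for large $g$, because $\sigma(cg-\nu e_1)\to\infty$.

\emph{Assumption (A2).} In the product basis of $E$, the functional $\cE$ is a polynomial whose coefficients converge as $g\to\infty$. It suffices to find a nondegenerate local minimizer of the limit $\cE_\infty$.

In case (a), let $c_0,c_1$ be the coefficients of $\phi$. Put $X+iY=2\bar c_0c_1$ and $Z=|c_0|^2-|c_1|^2$, so that $X^2+Y^2+Z^2=1$. The limit of $\rho_\theta$ has masses $(1\pm\mathfrak n_1)/2$ in the two wells, where $\mathfrak n_1(\theta)=X\cos\theta+Y\sin\theta$. Since $W(2\theta)$ has only even harmonics, it contributes a constant. The interaction contributes a constant plus the average of $v(2\theta)\mathfrak n_1^2/4$. After a rotation of $(X,Y)$, and up to constants,
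\begin{align*}
\cE_\infty&=-\frac\varsigma2Z+\frac{\hat v_0-|\hat v_1|}8X^2+\frac{\hat v_0+|\hat v_1|}8Y^2\\
&=-\frac\varsigma2Z+\frac{|\hat v_1|-\hat v_0}8Z^2+\frac{|\hat v_1|}4Y^2+\mathrm{const}\;.
\end{align*}
For $0<2\varsigma<|\hat v_1|-\hat v_0$, this function has nondegenerate minima at $Y=0$ and $Z=2\varsigma/(|\hat v_1|-\hat v_0)$. There $X\ne0$.

In case (b), let $c_0,c_\pm,c_2$ be the coefficients of $\mathsf f_0\otimes\mathsf f_0$, $(\mathsf f_1\otimes\mathsf f_0\pm\mathsf f_0\otimes\mathsf f_1)/\sqrt2$ and $\mathsf f_1\otimes\mathsf f_1$. The limiting mass in the well with signs $(s_1,s_2)$ is $(1+s_1\mathfrak n_1+s_2\mathfrak n_2+s_1s_2\mathfrak n_{12})/4$, where
\begin{align*}
\mathfrak n_{1},\,\mathfrak n_2&=\sqrt2\,\Re\Big(e^{-i\theta}\big(\bar c_0c_++\bar c_+c_2\pm(\bar c_0c_--\bar c_-c_2)\big)\Big)\;,\\
\mathfrak n_{12}&=2\Re\big(e^{-2i\theta}\bar c_0c_2\big)+|c_+|^2-|c_-|^2\;.
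\end{align*}
Different wells do not interact. Hence, up to a constant,
\[
\cE_\infty=\varsigma\big(|c_+|^2+|c_-|^2+2|c_2|^2\big)+b\Re(\bar c_0c_2)+\frac{V(0)}8\,G\;,
\]
where $G$ is the average of $\mathfrak n_1^2+\mathfrak n_2^2+\mathfrak n_{12}^2$:
\[
G=2|\bar c_0c_++\bar c_+c_2|^2+2|\bar c_0c_--\bar c_-c_2|^2+2|c_0c_2|^2+\big(|c_+|^2-|c_-|^2\big)^2\;.
\]
We claim that, modulo the phase, the circle
\[
(c_0,c_+,c_-,c_2)=5^{-1/2}\big(1,\sqrt3e^{i\alpha},0,e^{2i\alpha}\big)\;,\qquad\alpha\in\T\;,
\]
consists of local maxima of $G$ that are nondegenerate in the transverse directions. On $\{c_-=0\}$, put $x=|c_+|^2$, $y=|c_0c_2|\le(1-x)/2$ and $\vartheta=\arg(c_+^2\bar c_0\bar c_2)$. Then
\[
G=2x(1-x)+4xy\cos\vartheta+2y^2+x^2\;.
\]
For fixed $x\in(0,1)$, this has a nondegenerate maximum at $\vartheta=0$ and $|c_0|=|c_2|$. The maximal value is $\frac12+3x-\frac52x^2$, which in turn has the nondegenerate maximum $7/5$ at $x=3/5$. Next, $G$ is even in $c_-$. If we add a small component $c_-$ and rescale the others by $(1-|c_-|^2)^{1/2}$, the second-order change of $G$ is at most $(-\frac{14}5+\frac85-\frac65)|c_-|^2$. This proves the claim.

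On the circle, $\Re(\bar c_0c_2)=\cos(2\alpha)/5$ has only nondegenerate critical points. Since $V(0)<0$, the implicit function theorem gives a nondegenerate local minimizer of $\cE_\infty$ near the circle for $\varsigma=0$ and small $b\ne0$. It persists for small $\varsigma>0$. Near the circle, $\mathfrak n_1$ does not vanish identically.

\emph{The response.} In both cases we have found, for large $g$, a minimizer $\psi$ as in (A2) for which $\mathfrak n_1$ is a nonzero combination of $\cos\theta$ and $\sin\theta$. By parity,
\[
\int\sin x^{(1)}\,|e^{-i\theta\tau_0h}\psi|^2\dd x=\ip{\mathsf f_0}{\sin(\cdot)\,\mathsf f_1}\,\mathfrak n_1(\theta)\;,
\]
and the prefactor tends to one as $g\to\infty$. The right-hand side is therefore $\varrho\cos(\theta-\beta)$ with $\varrho>0$. Since $\theta=\omega t/2$, \eqref{eq:dtc} follows from \eqref{eq:orbit} and \eqref{eq:trace}.

Finally, (A1) does not involve $\sigma$, $V$ or $W$. Assumptions (A2) and (A3) and the inequality $\varrho>0$ are stable under small changes of $\sigma$, and under changes of $V$ and $W$ that are small in $L^\infty$.
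\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADHH} D.~Abanin, W.~De~Roeck, W.~W.~Ho, F.~Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, \emph{Comm. Math. Phys.} 354 (2017).
\bibitem{BBM} N.~Benedikter, C.~Boccato, U.~Morellini, Norm approximation with linear growth of error for bosonic dynamics in the mean-field regime, arXiv:2611.23493.
\bibitem{BNPSS} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein, R.~Seiringer, Bosonization of fermionic many-body dynamics, \emph{Ann. Henri Poincar\'e} 23 (2022).
\bibitem{Bz} Yu.~M.~Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, AMS, 1968.
\bibitem{Bere} F.~A.~Berezin, \emph{The Method of Second Quantization}, Academic Press, 1966.
\bibitem{BB10} M.~Berti, P.~Bolle, Sobolev periodic solutions of nonlinear wave equations in higher spatial dimensions, \emph{Arch. Ration. Mech. Anal.} 195 (2010).
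\bibitem{BB13} M.~Berti, P.~Bolle, Quasi-periodic solutions with Sobolev regularity of NLS on $\T^d$ with a multiplicative potential, \emph{J. Eur. Math. Soc.} 15 (2013).
\bibitem{BM} M.~Berti, A.~Maspero, Long time dynamics of Schr\"odinger and wave equations on flat tori, \emph{J. Differential Equations} 267 (2019), arXiv:1811.06714.
\bibitem{BPPS} L.~Bo{\ss}mann, S.~Petrat, P.~Pickl, A.~Soffer, Beyond Bogoliubov dynamics, \emph{Pure Appl. Anal.} 3 (2021).
\bibitem{BPS} L.~Bo{\ss}mann, S.~Petrat, R.~Seiringer, Asymptotic expansion of low-energy excitations for weakly interacting bosons, \emph{Forum Math. Sigma} 9 (2021).
\bibitem{Bou95} J.~Bourgain, Construction of periodic solutions of nonlinear wave equations in higher dimension, \emph{Geom. Funct. Anal.} 5 (1995).
\bibitem{Bou98} J.~Bourgain, Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations, \emph{Ann. of Math.} 148 (1998).
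\bibitem{CW} W.~Craig, C.~E.~Wayne, Newton's method and periodic solutions of nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 46 (1993).
\bibitem{vDK} H.~von~Dreifus, A.~Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).
\bibitem{Dys} F.~J.~Dyson, General theory of spin-wave interactions, \emph{Phys. Rev.} 102 (1956).
\bibitem{EBN16} D.~V.~Else, B.~Bauer, C.~Nayak, Floquet time crystals, \emph{Phys. Rev. Lett.} 117 (2016).
\bibitem{EBN17} D.~V.~Else, B.~Bauer, C.~Nayak, Prethermal phases of matter protected by time-translation symmetry, \emph{Phys. Rev. X} 7 (2017).
\bibitem{GWDHS} K.~Giergiel, J.~Wang, B.~J.~Dalton, P.~Hannaford, K.~Sacha, Discrete time crystals with absolute stability, arXiv:2305.08925.
\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984).
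\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1976.
\bibitem{KLMS} V.~Khemani, A.~Lazarides, R.~Moessner, S.~L.~Sondhi, Phase structure of driven quantum systems, \emph{Phys. Rev. Lett.} 116 (2016).
\bibitem{KMS} V.~Khemani, R.~Moessner, S.~L.~Sondhi, A brief history of time crystals, arXiv:1910.10745.
\bibitem{Kur} A.~Kuro\'s, R.~Mukherjee, W.~Golletz, F.~Sauvage, K.~Giergiel, F.~Mintert, K.~Sacha, Phase diagram and optimal control for $n$-tupling discrete time crystal, arXiv:2004.14982.
\bibitem{LNS} M.~Lewin, P.~T.~Nam, B.~Schlein, Fluctuations around Hartree states in the mean-field regime, \emph{Amer. J. Math.} 137 (2015).
\bibitem{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty, J.~P.~Solovej, Bogoliubov spectrum of interacting Bose gases, \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{NRS} P.~T.~Nam, S.~Rademacher, A.~Soffer, Dispersive estimates and long-time validity for Bogoliubov dynamics of interacting Bose gases, arXiv:2511.12748.
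\bibitem{RS} I.~Rodnianski, B.~Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Comm. Math. Phys.} 291 (2009).
\bibitem{Sac} K.~Sacha, Modeling spontaneous breaking of time-translation symmetry, \emph{Phys. Rev. A} 91 (2015), arXiv:1410.3638.
\bibitem{SH} S.~Seligmann, M.~Holthaus, Degree of simplicity of Floquet states of a periodically driven Bose--Hubbard dimer, arXiv:2503.18465.
\bibitem{Sim} B.~Simon, Semiclassical analysis of low lying eigenvalues, I, \emph{Ann. Inst. H. Poincar\'e A} 38 (1983); II, \emph{Ann. of Math.} 120 (1984).
\bibitem{SW} A.~Soffer, W.-M.~Wang, Anderson localization for time periodic random Schr\"odinger operators, \emph{Comm. Partial Differential Equations} 28 (2003).
\bibitem{WHD} J.~Wang, P.~Hannaford, B.~J.~Dalton, Many-body effects and quantum fluctuations for discrete time crystals in Bose--Einstein condensates, \emph{New J. Phys.} 23 (2021), arXiv:2011.14783.
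\bibitem{Wan} W.-M.~Wang, Pure point spectrum of the Floquet Hamiltonian for the quantum harmonic oscillator under time quasi-periodic perturbations, \emph{Comm. Math. Phys.} 277 (2008).
\bibitem{Zal} M.~P.~Zaletel, M.~Lukin, C.~Monroe, C.~Nayak, F.~Wilczek, N.~Y.~Yao, Colloquium: Quantum and classical discrete time crystals, \emph{Rev. Mod. Phys.} 95 (2023).
\end{thebibliography}

\end{document}
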